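# Two-colour urns with multiple drawings: entire densities and sharp tails without affinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuba and Sulzbach proved that the martingale limit of a large-index affine urn with multiple drawings is subgaussian and has a bounded density. We remove the affinity assumption and strengthen the conclusions. For every balanced replacement matrix with positive entries, the limit at an equilibrium of index Λ ∈ (1/2,1) has a strictly positive density that extends to an entire function, and a local limit theorem holds. A tail of the limit is $\exp(-(c+o(1))x^{1/(1-\Lambda)})$ if no other equilibrium lies on that side, and is a power law if the neighbouring equilibrium is linearly unstable. For affine urns we compute $c$ and also treat the triangular case. This proves the Kuba–Sulzbach conjecture at Λ = 1/2 and answers their questions on smoothness, unbounded support and infinite divisibility.

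## 1. Introduction

An urn contains $W_n$ white and $B_n$ black balls, with total $T_n=T_0+\sigma n$ and a deterministic initial state. At each step we sample $m$ balls, with or without replacement, and return them. If $k$ of them are white, we add $a_{m-k}$ white and $b_{m-k}=\sigma-a_{m-k}$ black balls.

The urn is *affine* if $a_{m-k}=a_m+hk$ for some $h$. Its index is then $\Lambda=mh/\sigma$. An affine urn has *large index* if $a_m,b_0\ge1$ and $1/2<\Lambda<1$. It is *triangular* if $a_m=0$ and $0<\Lambda\le1$. In the triangular case we assume $W_0\ge1$, and also $B_0\ge1$ if $\Lambda=1$.

### 1.1 Previous results

**Affine urns.** Kuba and Mahmoud [11] constructed the almost sure limits in the large-index and triangular cases. Kuba and Sulzbach [12] proved a central limit theorem (CLT) and a law of the iterated logarithm (LIL) around them. They showed that the large-index limit is subgaussian with a bounded density. They also showed that the triangular limit has a density, is subgaussian for $\Lambda>1/2$, and has an exponential moment otherwise. They conjectured subgaussianity at $\Lambda=1/2$. They left open smoothness, unbounded support, infinite divisibility, and the non-affine model.

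**Single drawings.** For $m=1$, large-index limits have a bounded continuous density and full support [3], and the triangular laws are explicit [10]. For the elephant random walk, a linear model with two possible steps, more is known: a positive smooth density [7], exact tail asymptotics [8], and a local limit theorem [18].

**Nonlinear models.** Stochastic approximation gives the existence of the limit [13, 15]. Maulik, Roy and Sadhukhan [14] proved the CLT and LIL around it for nonlinear elephant random walks with one equilibrium. Their Open Problem 2.12 records that "almost nothing is known" about the law of the limit.

### 1.2 Setting

We work with a class of Markov chains $(S_n)$ on $\mathbb Z$, with $S_0=0$ and natural filtration $(\mathcal F_n)$.

**Hypothesis (H).** The steps $\Delta_{n+1}=S_{n+1}-S_n$ lie in a set $\mathcal A\subset\{0,\dots,d\}$ with $0,d\in\mathcal A$ and $\gcd\mathcal A=1$. There is a compact interval $J$ containing $[0,d]$ in its interior. There are functions $p_s,p_{n,s}$ ($s\in\mathcal A$, $n\ge n_0$), holomorphic on a fixed complex neighbourhood of $J$ and real on $J$, such that:

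- $\mathbb P(\Delta_{n+1}=s\mid\mathcal F_n)=p_{n,s}(S_n/n)$ and $\sum_sp_{n,s}\equiv1$;
- $p_{n,s}=p_s+O(1/n)$ uniformly on that neighbourhood;
- $p_s>0$ on $J$.

*Every urn with all $a_k,b_k\ge1$ and the $a_k$ not all equal satisfies (H), under either sampling scheme.* Indeed, put $a_*=\min a_k$ and $h=\gcd_k(a_k-a_*)$, and define $S_n$ by
$$W_n=W_0+na_*+hS_n .$$
The transition probabilities are polynomials of degree at most $m$ in $z=S_n/n$. Their coefficients converge at rate $1/n$ to those of
$$p_s(z)=\sum_{k:\ a_{m-k}=a_*+hs}\binom mk\pi^k(1-\pi)^{m-k},\qquad \pi=\frac{a_*+hz}{\sigma},$$
and $0<\pi<1$ for $z\in[0,d]$. This class contains all large-index affine urns. Hypothesis (H) also covers the walks of [14] with real-analytic reinforcement.

Put
$$Z_n=S_n/n,\qquad f(z)=\sum_s s\,p_s(z),\qquad F(z)=f(z)-z .$$
Zeros of $F$ are called *equilibria*. Since $F(0)>0>F(d)$, there are finitely many, and we shrink $J$ so that they all lie in $(0,d)$.

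Fix an equilibrium $\theta$ with $\Lambda:=f'(\theta)\in(1/2,1)$. For an affine urn, $f'$ is constant and equals the index. Put
$$\beta=\frac1{1-\Lambda},\qquad \mathcal E=\{Z_n\to\theta\},\qquad v=\sum_s(s-\theta)^2p_s(\theta).$$
Let $\mathcal B$ be the largest open subinterval of $J$ that contains $\theta$ and no other equilibrium. On $\mathcal B$ define the classical linearising coordinate
$$\psi(z)=(z-\theta)\exp\int_\theta^z\Big(\frac{\Lambda-1}{F(t)}-\frac1{t-\theta}\Big)dt .\tag{1}$$
It is analytic and satisfies $F\psi'=(\Lambda-1)\psi$, $\psi'>0$ and $\psi'(\theta)=1$. Set $Y_n=n^{1-\Lambda}\psi(Z_n)$ if $Z_n\in\mathcal B$, and $Y_n=0$ otherwise.

### 1.3 Results

**Theorem 1.** Assume (H). Then $\mathbb P(\mathcal E)>0$, and $n^{-\Lambda}(S_n-n\theta)$ converges almost surely on $\mathcal E$ to a finite limit $L$. Moreover:

**(a)** The measure $\mathbb P(L\in dx,\ \mathcal E)$ has a density $\rho$, strictly positive on $\mathbb R$, with
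$$\|\rho^{(r)}\|_\infty\le C^{r+1}(r!)^{\Lambda}\qquad(r\ge0).$$
Hence $\rho$ extends to an entire function of order at most $\beta$.

**(b)** If $I_0\subset[0,d]$ is a compact interval containing $\theta$ and no other equilibrium, then
$$\sup_{w\in\mathbb Z\cap nI_0}\Big|n^\Lambda\,\mathbb P(S_n=w)-\rho\Big(\frac{w-n\theta}{n^\Lambda}\Big)\Big|\to0 .$$

**(c)** If no equilibrium exceeds $\theta$, there is $c_+\in(0,\infty)$ with
$$-\log\mathbb P(L>x,\ \mathcal E)\sim c_+x^\beta\qquad(x\to\infty).$$
In this case $\rho$ has order exactly $\beta$, so the exponent $\Lambda$ in (a) is optimal.

**(d)** If $u$ is the smallest equilibrium above $\theta$ and $f'(u)>1$, there are $c,C>0$ with
$$c\,x^{-1-\gamma}\le\rho(x)\le C\,x^{-1-\gamma}\quad(x\ge1),\qquad \gamma=\frac{f'(u)-1}{1-\Lambda}.$$

**(e)** Conditionally on $\mathcal E$, $n^{\Lambda-1/2}(Y_n-L)$ converges in law to $\mathcal N(0,v/(2\Lambda-1))$. Almost surely on $\mathcal E$,
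$$\limsup_{n\to\infty}\ \pm\frac{n^{\Lambda-1/2}(Y_n-L)}{\sqrt{2\log\log n}}=\sqrt{\frac v{2\Lambda-1}} .$$
If $\theta$ is the only equilibrium, then $\mathbb P(\mathcal E)=1$ and all moments converge in this CLT.

Applying (c) and (d) to $dn-S_n$ gives the left tail.

*Example.* Draw three balls, and add seven of the majority colour and one of the other. The equilibria correspond to the white proportions $1/2$ and $(1\pm3^{-1/2})/2$, where $f'$ equals $9/8$ and $3/4$ respectively. At the lowest equilibrium the left tail of $L$ is $\exp(-(c+o(1))x^4)$, while $\rho(x)\asymp x^{-3/2}$ on the right. So without affinity the limit need not even be integrable.

For an affine urn, let $S_n$ be the total number of white balls sampled, so that $W_n=W_0+na_m+hS_n$. Put $\vartheta=a_m/(a_m+b_0)$ in the large-index case and $\vartheta=0$ in the triangular case. By [11], $L=\lim n^{-\Lambda}(S_n-m\vartheta n)$ exists almost surely. The limits $\mathcal W_\infty$ and $\mathfrak W_\infty$ of [12] are increasing affine functions of $L$.

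**Theorem 2.** Consider a large-index or triangular affine urn, with any $m$ and either sampling scheme.

**(a)** If $\Lambda<1$, then
$$-\log\mathbb P(L>x)\sim(1-\Lambda)\Big(\frac{\Lambda}{m\kappa}\Big)^{\Lambda/(1-\Lambda)}x^{1/(1-\Lambda)} .$$
Here $\kappa=1$ for triangular urns. For large-index urns, with $\alpha=1/\Lambda-1$,
$$\kappa=(1-\vartheta)\,\frac{\Gamma(1+\alpha\vartheta)\,\Gamma(1-\alpha)}{\Gamma(1-\alpha+\alpha\vartheta)},$$
and the left tail is obtained by replacing $\vartheta$ with $1-\vartheta$. In particular the support is unbounded, and a triangular limit is subgaussian if and only if $\Lambda\ge1/2$.

**(b)** A triangular limit has a $C^\infty$ density on $(0,\infty)$ if $\Lambda<1$, and on $(0,m)$ if $\Lambda=1$.

**(c)** $L$ is not infinitely divisible.

**What is new.** The main new results are Theorem 1(a)–(d), and Theorem 2 for $m>1$. To my knowledge, analyticity of the density is new even for large urns with $m=1$ and for the elephant random walk. For that walk, positivity and (b) are in [7, 18], and the tail estimates of [8] are finer than ours. Part (e) is a routine extension of [12, 14]. It is included so that Theorem 1 contains the whole large-index theorem of [12].

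We do not treat non-affine matrices with nonpositive entries, or the tail towards a neighbouring equilibrium with $f'(u)=1$.

### 1.4 Notation

Constants $c,C>0$ may change from line to line. We enlarge $n_0$ so that $p_{n,s}\ge c$ on $J$. Write
$$\mu_n(w)=\mathbb P(S_n=w),\qquad y_n(w)=\frac{w-n\theta}{n^{\Lambda}},\qquad \tau g(w)=g(w-1),\qquad\nabla=1-\tau .$$
With $P_s(w)=p_{n,s}(w/n)$, the forward equation is
$$\mu_{n+1}=A_n\mu_n,\qquad A_ng=\sum_s\tau^s(P_sg).$$
The operator $A_n$ preserves order on functions supported in $nJ$. Taylor's formula gives
$$\sum_sP_s(w-s)=1-\frac{f'(w/n)}n+O(n^{-2}).\tag{2}$$

Every residue modulo $d$ is a sum of boundedly many elements of $\mathcal A$. Completing such a sum with steps $0$ and $d$ shows that, for each $\varepsilon>0$ and all large $n$,
$$\mu_n(w)>0\quad\text{whenever }\varepsilon\le w/n\le d-\varepsilon.\tag{3}$$

## 2. Convergence and proof of Theorem 1(e)

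Let $I\subset\mathcal B$ be a compact interval with $\theta$ in its interior. We have $Z_{n+1}-Z_n=(\Delta_{n+1}-Z_n)/(n+1)$ and $F\psi'=(\Lambda-1)\psi$. So for large $n$, on $\{Z_n\in I\}$,
$$Y_{n+1}-Y_n=\xi_{n+1}+O(n^{-1-\Lambda}),\qquad \xi_{n+1}=n^{-\Lambda}\psi'(Z_n)\big(\Delta_{n+1}-\mathbb E[\Delta_{n+1}\mid\mathcal F_n]\big),\tag{4}$$
with a deterministic error bound. Define
$$D_n=D_n(I)=\sup_{n\le k\le l}\Big|\sum_{j=k}^{l-1}\mathbf 1_{\{Z_j\in I\}}(Y_{j+1}-Y_j)\Big| .$$
The maximal Azuma–Hoeffding inequality gives
$$\mathbb P(D_n>x\mid\mathcal F_n)\le C\exp(-cx^2n^{2\Lambda-1})\qquad(x>0).\tag{5}$$
Since $D_n$ is nonincreasing, $D_n\to0$ almost surely.

Take a compact interval $I'\subset\mathcal B$ containing $I$ in its interior. Suppose that $n$ is large, $Z_n\in I$ and $D_n(I')\le1$. For $k\ge n$, up to and including the first exit from $I'$,
$$|\psi(Z_k)-(n/k)^{1-\Lambda}\psi(Z_n)|\le k^{\Lambda-1}.$$
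So there is no exit, and $Z_k\to\theta$. This proves
$$\mathbf 1_{\{Z_n\in I\}}\to\mathbf 1_{\mathcal E}\quad\text{almost surely.}\tag{6}$$
On $\mathcal E$ the sequence $Y_n$ is therefore Cauchy. Call its limit $L$. Since $\psi(z)\sim z-\theta$ at $\theta$, also $y_n(S_n)\to L$.

For (e) we use a special case of Heyde's theorem [9], restated in [12, Proposition 1]. Suppose martingale differences satisfy $|\xi_n|\le Cn^{-\Lambda}$, and their conditional variances are almost surely asymptotic to $vn^{-2\Lambda}$ with $v>0$. Then $n^{\Lambda-1/2}\sum_{k>n}\xi_k$ obeys the CLT and LIL stated in (e).

When $Z_n\notin I$, let $\xi_{n+1}$ be $\sqrt v\,n^{-\Lambda}$ times an independent fair sign. By (6), the hypotheses hold under $\mathbb P$, and under $\mathbb P(\cdot\mid Z_k\in I)$ for each fixed large $k$. Letting $k\to\infty$ and using (6) gives the CLT conditionally on $\mathcal E$. (Section 4 shows, without using (e), that $\mathbb P(\mathcal E)>0$.) On $\mathcal E$ we eventually have $L-Y_n=\sum_{k>n}\xi_k+O(n^{-\Lambda})$, so both limit laws follow.

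If $\theta$ is the only equilibrium, take $I=[0,d]$. Then $\mathbb P(\mathcal E)=1$ by (6), and (5) gives convergence of moments. ∎

## 3. The main estimate

**Proposition 3.** There are constants $K,C$ such that, for all $r\ge1$ and $n\ge Kr$,
$$\sum_{w:\ w/n\in\mathcal B}|\nabla^r\mu_n(w)|^2\le C^r(r/n)^{\Lambda(2r+1)} .$$

For the elephant random walk, differences of $\mu_n$ satisfy a closed recursion with nonnegative coefficients [18]. In general they do not, and we use a weighted energy inequality instead. The weight compensates for the variation of $f'$ and suppresses the other equilibria.

**Lemma 4.** There are smooth functions $U,V$ on $J$ with
$$U\le\Lambda,\qquad U=\Lambda\text{ on }\mathcal B,\qquad FU'\le0,\qquad U+FV'\le f' .$$

*Proof.* Let $I_*\supset\mathcal B$ be the component of $\theta$ in $\{z\in J:(z-\theta)F(z)\le0\}$. Every equilibrium $z\ne\theta$ in $I_*$ has $F'(z)\ge0$, and hence $f'(z)\ge1>\Lambda$.

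Beyond each endpoint of $I_*$ that is interior to $J$, there is a short interval on which $(z-\theta)F>0$. Put $U=\Lambda$ on $I_*$. Across these short intervals, let $U$ decrease away from $\theta$ to a constant smaller than $\min_Jf'$, and keep it constant afterwards. The first three properties hold, and $U<f'$ at every equilibrium other than $\theta$.

Choose a smooth $\chi:J\to[0,1]$ that vanishes near those other equilibria and equals $1$ near $\theta$ and on $\{f'\le U\}$. Define $V$ by $V'=\chi\,(f'-U)/F$. This is smooth at $\theta$, because $f'-U$ vanishes there and the zero of $F$ is simple. Finally,
$$f'-U-FV'=(1-\chi)(f'-U)\ge0.\qquad∎$$

*Proof of Proposition 3.* Fix $r\ge1$ and let $n\ge Kr$, with $K\ge3$ large. All sites used below lie within $Cr$ of $[0,nd]$, and hence in $nJ$. In Steps 1–3, constants do not depend on $r$, $j$, $n$, or on $K$ once it is large. Put
$$\phi_n=U\log(n/r)+V,\qquad \omega_n(w)=e^{\phi_n(w/n)},\qquad \delta=\frac rn\log\frac nr .$$
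Then $r/n\le\delta\le1$ and $\omega_n\le C(n/r)^\Lambda$. By Lemma 4, $U+F\phi_n'\le f'$.

For $0\le j\le r$ define
$$N_j(n)^2=\sum_w\omega_n(w)^{2j+1}|\nabla^j\mu_n(w)|^2,\qquad N(n)=\max_{0\le j\le r}N_j(n).$$
We will prove
$$N(n+1)\le\big(1+C(r/n)^{2-\Lambda}\big)N(n).\tag{7}$$

Fix $j$. Write $g=\nabla^j\mu_n$, $\Omega=\omega_n^{2j+1}$ and $\Omega_+=\omega_{n+1}^{2j+1}$. Let $\|\cdot\|$ and $\|\cdot\|_+$ be the norms of $\ell^2(\Omega)$ and $\ell^2(\Omega_+)$. With $z=w/n$ and $s$ bounded, Taylor's formula gives
$$\frac{\Omega_+(w+s)}{\Omega(w)}=1+\frac{2j+1}n\big(U(z)+(s-z)\phi_n'(z)\big)+O(\delta^2).$$
The logarithm of this ratio is $O(\delta)$. So the two norms are comparable, and $\tau$ is bounded in both. Averaging over $s$ gives
$$\sum_sP_s(w)\,\Omega_+(w+s)\le\Omega(w)\Big(1+\frac{(2j+1)f'(z)}n+C\delta^2\Big).\tag{8}$$
Below, $f'$ also denotes multiplication by $f'(w/n)$.

**Step 1: dissipation.** With $\pi_s=P_s(w-s)$, Lagrange's identity reads
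$$(A_ng)(w)^2=\Big(\sum_s\pi_s\Big)\sum_s\pi_s\,g(w-s)^2-\sum_{s<t}\pi_s\pi_t\big(g(w-s)-g(w-t)\big)^2 .$$
Multiply by $\Omega_+(w)$ and sum over $w$. The first part is bounded using (2) and (8). The subtracted part is at least $c\sum_{t\in\mathcal A}\|(1-\tau^t)g\|^2$.

Since $\gcd\mathcal A=1$, the polynomials $1-\tau^t$ have greatest common divisor $1-\tau$. Bézout's identity then gives $\|\nabla g\|\le C\sum_t\|(1-\tau^t)g\|$. Hence
$$\|A_ng\|_+^2\le(1+C\delta^2)\|g\|^2+\frac{2j}n\langle f'g,g\rangle-c\|\nabla g\|^2 .\tag{9}$$

**Step 2: the commutator.** Put $Q_k=\sum_{s>k}P_s$ for $0\le k<d$. Then $A_n=1-\nabla\sum_k\tau^kQ_k$. The discrete Leibniz rule
$$\nabla^l(Q\mu)=\sum_{i=0}^l\binom li(\nabla^iQ)\,\tau^i\nabla^{l-i}\mu,$$
used with $l=j+1$ and with $l=1$, gives
$$\nabla^j\mu_{n+1}=A_ng-jGg-R,\tag{10}$$
where
$$Gg=\sum_k\tau^k\big((\nabla Q_k)\,\tau g\big),\qquad R=\sum_k\tau^k\sum_{i=2}^{j+1}\binom{j+1}i(\nabla^iQ_k)\,\tau^i\nabla^{j+1-i}\mu_n .$$

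We have $\nabla Q_k=O(1/n)$, $\nabla^2Q_k=O(n^{-2})$ and $\sum_k\nabla Q_k=f'/n+O(n^{-2})$. Together with (2), these imply
$$\|Gg\|\le\frac Cn\|g\|,\qquad \Big\|Gg-\frac{f'g}n\Big\|\le\frac Cn\|\nabla g\|+\frac C{n^2}\|g\|,\qquad\|A_ng-g\|\le C\|\nabla g\|+\frac Cn\|g\| .$$
Since $\Omega_+/\Omega=1+O(\delta)$ and $j/n\le\delta$, it follows that
$$2j\langle A_ng,Gg\rangle_+=\frac{2j}n\langle f'g,g\rangle+O\big(\delta\|g\|\,\|\nabla g\|+\delta^2\|g\|^2\big).$$
The main term cancels the one in (9). Therefore
$$\|A_ng-jGg\|_+^2\le(1+C\delta^2)\|g\|^2+C\delta\|g\|\,\|\nabla g\|-c\|\nabla g\|^2\le(1+C'\delta^2)\|g\|^2 .\tag{11}$$

**Step 3: the remainder.** Cauchy's estimates give $|\nabla^iQ_k|\le i!\,(C/n)^i$. Hence $\binom{j+1}i|\nabla^iQ_k|\le(Cr/n)^i$. Also
$$\|\tau^i\nabla^{j+1-i}\mu_n\|\le C^i(\max\omega_n)^{i-1}N_{j+1-i}(n).$$
So, for $K$ large enough,
$$\|R\|_+\le\sum_{i\ge2}C^i(r/n)^{i-\Lambda(i-1)}N(n)\le C(r/n)^{2-\Lambda}N(n).\tag{12}$$
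As $\delta^2\le C(r/n)^{2-\Lambda}$, (10)–(12) prove (7).

**Step 4: iteration.** Now fix $K$. At time $n=Kr$ we have $\omega_n\le C$ and $\|\nabla^j\mu_n\|_{\ell^2}\le2^j$, so $N(Kr)\le C^r$. Since $\sum_{n\ge Kr}(r/n)^{2-\Lambda}\le Cr$, (7) gives $N(n)\le C^r$ for all $n\ge Kr$. Finally, $\omega_n\ge c(n/r)^\Lambda$ on $n\mathcal B$, so the bound on $N_r(n)$ gives the proposition. ∎

## 4. Proof of Theorem 1(a) and (b)

**Regularity.** Let $\nu=\mathbb P(L\in\cdot\,,\mathcal E)$, and let $I$ be as in Section 2. By (6), the finite measures $\mathbb P(y_n(S_n)\in\cdot\,,Z_n\in I)$ converge weakly to $\nu$. For $\varphi\in C_c^\infty(\mathbb R)$ and $r\ge1$, summation by parts, Cauchy–Schwarz and Proposition 3 give
$$\Big|\int\varphi^{(r)}d\nu\Big|=\lim_nn^{\Lambda r}\Big|\sum_w\varphi(y_n(w))\nabla^r\mu_n(w)\Big|\le C^rr^{\Lambda(r+1/2)}\|\varphi\|_2 .$$
So $\nu$ has a smooth density $\rho$ with $\|\rho^{(r)}\|_2\le C^r(r!)^\Lambda$ for $r\ge1$. The inequality $\|g\|_\infty^2\le2\|g\|_2\|g'\|_2$ gives the bound in (a) for $r\ge1$. Being integrable and Lipschitz, $\rho$ is also bounded. Its Taylor series therefore defines an entire extension of order at most $1/(1-\Lambda)$.

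**Local limit theorem.** Choose $I$ containing $I_0$ in its interior. On an interval of $M$ integers,
$$\max g^2\le M^{-1}\|g\|_2^2+2\|g\|_2\|\nabla g\|_2 .$$
Proposition 3 with $r=1,2$ thus gives $|\nabla\mu_n|\le Cn^{-2\Lambda}$ on $nI$. For fixed $\eta>0$, uniformly in $w\in nI_0$, it follows that
$$n^\Lambda\mu_n(w)=\eta^{-1}\,\mathbb P(w<S_n\le w+\eta n^\Lambda)+O(\eta)+o(1).$$
Since $\nu$ has no atoms, the weak convergence above is uniform over intervals. The right side is therefore $\rho(y_n(w))+O(\eta)+o(1)$, uniformly in $w$. Letting $\eta\to0$ proves (b).

**Positivity.** Fix $M>0$. Suppose that $y=y_{n+1}(w)$ satisfies $|y|\le M+1$. Put $\pi_s=P_s(w-s)$ and
$$\varepsilon_s=y_n(w-s)-y=\frac{\Lambda y}n+\frac{\theta-s}{n^\Lambda}+O(n^{-2}).$$
Here $w/n=\theta+yn^{\Lambda-1}+O(1/n)$, so $\sum_s\pi_s(\theta-s)=-\Lambda yn^{\Lambda-1}+O(n^{2\Lambda-2})$. Together with (2), this gives
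$$\sum_s\pi_s=1-\frac\Lambda n+O(n^{\Lambda-2}),\qquad\sum_s\pi_s\varepsilon_s=O(n^{\Lambda-2}),\qquad\sum_s\pi_s\varepsilon_s^2=O(n^{-2\Lambda}).$$
Consequently, for $0\le t\le M^2+1$,
$$n^{-\Lambda}\sum_s\pi_s\big(t-y_n(w-s)^2\big)\ge(n+1)^{-\Lambda}(t-y^2-e_n),\qquad e_n=C_M(n^{\Lambda-2}+n^{-2\Lambda}).$$

The sequence $e_n$ is summable. Put $t_n=M^2+\sum_{k\ge n}e_k$ and $g_n=n^{-\Lambda}(t_n-y_n^2)_+$. The last display shows that $A_ng_n\ge g_{n+1}$ for all large $n$.

By (3), $\mu_n\ge cg_n$ at one such time, for some $c>0$. The inequality then holds at all later times. By (b), $\rho(y)\ge c(M^2-y^2)$. As $M$ is arbitrary, $\rho>0$ everywhere. In particular $\mathbb P(\mathcal E)>0$. ∎

## 5. Tails

### 5.1 Proof of Theorem 1(c)

We need a standard large deviation fact (compare [6]), and include its proof by the method of types.

**Lemma 5.** For every continuous $\varphi:[0,d]\to\mathbb R$, the sequence $n^{-1}\log\mathbb Ee^{n\varphi(Z_n)}$ converges.

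*Proof.* Fix $k\ge2$. Condition on the first $n_0$ steps, and split the remaining steps into $k$ consecutive blocks of length $n/k+O(1)$. Let $\nu_j$ be the empirical distribution of the steps in block $j$, and put $z_j=j^{-1}\sum_{i\le j}\sum_ss\,\nu_i(s)$.

For large $n$, we have $Z_i=z_j+O(1/j)$ throughout block $j$, and $Z_n=z_k+o(1)$. A path with given $(\nu_j)$ therefore has log-probability
$$\frac nk\sum_{j,s}\nu_j(s)\log p_s(z_j)+O\Big(\frac{n\log k}k\Big)+o(n).$$
The logarithm of the number of such paths is $-\frac nk\sum_{j,s}\nu_j(s)\log\nu_j(s)+o(n)$.

The possible $(\nu_j)$ are polynomially many, and they become dense in a compact product of simplices. So the upper and lower limits in the lemma are both within $C(\log k)/k$ of
$$\max_{(\nu_j)}\Big[\varphi(z_k)+\frac1k\sum_{j,s}\nu_j(s)\log\frac{p_s(z_j)}{\nu_j(s)}\Big].$$
Let $k\to\infty$. ∎

Assume that no equilibrium exceeds $\theta$, and use $D_n=D_n(I)$ with $I=[\theta-\varepsilon,d]\subset\mathcal B$. For large $n$ we have two implications.

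- If $Y_n>D_n$, then inductively $Y_k>0$ for all $k\ge n$. So $\mathcal E$ occurs and $|L-Y_n|\le D_n$.
- If $\mathcal E$ occurs and $L>D_n$, then again $|L-Y_n|\le D_n$. Otherwise there would be a last $k\ge n$ with $Z_k\le\theta$. It would satisfy $Z_k\in I$ and $Y_k\le0$, which forces $L\le D_n$.

For $t>0$ put $q_n(t)=\mathbb P(\psi(\max(Z_n,\theta))>t)$. By (5), for $0<\eta<1$ and large $n$,
$$\tfrac12q_n((1+\eta)t)\le\mathbb P(L>tn^{1-\Lambda},\ \mathcal E)\le q_n((1-\eta)t)+Ce^{-c\eta^2t^2n}.\tag{13}$$

Let $\underline c$ and $\overline c$ be the lower and upper limits of $-x^{-\beta}\log\mathbb P(L>x,\mathcal E)$. By monotonicity, they can be computed along $x=tn^{1-\Lambda}$, where $x^\beta=t^\beta n$.

For $t<\psi(d)$, taking every step after $n_0$ equal to $d$ gives $q_n(t)\ge e^{-Cn}$. So $\overline c<\infty$. For large $t$ we have $q_n(t)=0$, so $\underline c>0$.

Let $0<t<t'$. Apply Lemma 5 to a continuous $\varphi$ with values in $[-M,0]$, equal to $-M$ where $\psi(\max(z,\theta))\le t$ and to $0$ where $\psi(\max(z,\theta))\ge t'$. Then $q_n(t')\le\mathbb Ee^{n\varphi(Z_n)}\le q_n(t)+e^{-Mn}$. Letting $M\to\infty$ gives
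$$\limsup_n n^{-1}\log q_n(t')\le\liminf_n n^{-1}\log q_n(t).$$
By the left inequality of (13), with $\eta\downarrow0$, the right side is at most $-\overline c\,t^\beta$. Letting $t\uparrow t'$ shows that $\limsup n^{-1}\log q_n(t)\le-\overline c\,t^\beta$ for every $t>0$.

The right inequality of (13) now gives
$$\underline c\ge\min\{(1-\eta)^\beta\,\overline c,\ c\eta^2t^{2-\beta}\}.$$
Since $\beta>2$, letting $t\downarrow0$ and then $\eta\downarrow0$ yields $\underline c=\overline c$.

It remains to find the order of $\rho$. Since $\rho$ is Lipschitz, $\rho(x)^2\le C\nu((x,\infty))$, so $\rho(x)\le e^{-cx^\beta}$ for large $x$. On the other hand, a nonzero entire function of order $\beta'$ has modulus greater than $\exp(-R^{\beta'+\varepsilon})$ on arbitrarily large circles $|z|=R$ (Hadamard's minimum modulus theorem, [17, Chapter 8]). So $\rho$ has order at least $\beta$. ∎

### 5.2 Proof of Theorem 1(d)

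Put $\lambda=F'(u)>0$, so that $\gamma=\lambda/(1-\Lambda)$. Choose $u'\in(u,d)$ with $F>0$ on $(u,u']$. We compare $\mu_n$ with an approximate solution of the forward equation on
$$\Sigma_n=\{w:\ n\theta+n^\Lambda\le w\le nu'\}.$$

**The approximate solution.** Define $\psi_u$ by (1) with $(\theta,\Lambda-1)$ replaced by $(u,\lambda)$, and let $H=\psi_u'$. Then $H$ is positive and analytic on a neighbourhood of $(\theta,u']$. From $F\psi_u'=\lambda\psi_u$ we get $(FH)'=\lambda H$.

On $(\theta,u)$, the function $\psi^{-\gamma}$ solves the same equation as $\psi_u$, so $\psi_u=-c\,\psi^{-\gamma}$. Hence $(z-\theta)^{1+\gamma}H(z)$ is positive and analytic on $[\theta,u']$.

Put $v_n(w)=n^{-1-\lambda}H(w/n)$. For $w\in\Sigma_{n+1}$ and $z=w/n$ we have $n(z-\theta)\ge n^\Lambda$. Taylor's formula therefore gives
$$n^{1+\lambda}A_nv_n(w)=H-\frac{(fH)'}n+O(n^{-2\Lambda}H),$$
$$n^{1+\lambda}v_{n+1}(w)=H-\frac{(1+\lambda)H+zH'}n+O(n^{-2\Lambda}H).$$
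Since $(fH)'=(FH)'+(zH)'=(1+\lambda)H+zH'$,
$$A_nv_n=(1+O(n^{-2\Lambda}))\,v_{n+1}\quad\text{on }\Sigma_{n+1}.\tag{14}$$

**A barrier at the right end.** Since $f(u')>u'$, there is $\eta>0$ with $\sum_sp_s(u')e^{\eta(u'-s)}<1$. Put $g_n(w)=e^{\eta(w-nu')}$. For large $n$, we have $A_ng_n(w)\le g_{n+1}(w)$ whenever $w/n$ lies in a small fixed neighbourhood of $u'$. On the rest of $\Sigma_{n+1}$, $A_ng_n$ is exponentially small, while $v_{n+1}\ge cn^{-1-\lambda}$. Thus
$$A_ng_n\le g_{n+1}+n^{-2}v_{n+1}\quad\text{on }\Sigma_{n+1}.\tag{15}$$

**Comparison.** Put $v_n^\pm=(1\mp Mn^{1-2\Lambda})v_n\pm g_n$. Choose $M$ large, and then $n_1$ large. By (14) and (15), for $n\ge n_1$,
$$A_nv_n^+\le v_{n+1}^+\quad\text{and}\quad A_nv_n^-\ge v_{n+1}^-\qquad\text{on }\Sigma_{n+1}.$$
We claim that, for suitable $c,C>0$,
$$c\,v_n^-\le\mu_n\le C\,v_n^+\quad\text{on }\Sigma_n,\qquad n\ge n_1.\tag{16}$$
At time $n_1$ this follows from (3). For the induction step we also need the same inequalities at the sites $w-s\notin\Sigma_n$, where $w\in\Sigma_{n+1}$ and $s\in\mathcal A$. These sites are of two kinds.

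- They lie within $d$ of $n\theta+n^\Lambda$. There $\mu_n\asymp n^{-\Lambda}$ by (a) and (b), and $v_n\asymp n^{-1-\lambda+(1-\Lambda)(1+\gamma)}=n^{-\Lambda}$.
- They lie in $(nu',nu'+d]$. There $v_n^-\le0$ and $v_n^+\ge1$.

In both cases the inequalities hold with constants independent of $n$. So (16) follows by induction.

Fix $x>1$ and take $w=\lfloor n\theta+xn^\Lambda\rfloor$. Then $n^\Lambda g_n(w)\to0$ and $n^\Lambda v_n(w)\to c'x^{-1-\gamma}$, with $c'>0$ independent of $x$. Now (16), (b) and continuity of $\rho$ prove (d). Theorem 1 is proved. ∎

## 6. Affine urns: proof of Theorem 2

We use Kasahara's Tauberian theorem [1, Theorem 4.12.7] in the following form. If $0<\Lambda<1$, $b>0$ and $\log\mathbb Ee^{\lambda L}\sim b\lambda^{1/\Lambda}$ as $\lambda\to\infty$, then
$$-\log\mathbb P(L>x)\sim(1-\Lambda)(\Lambda/b)^{\Lambda/(1-\Lambda)}x^{1/(1-\Lambda)}.$$
For part (a) it therefore suffices to show
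$$\log\mathbb Ee^{\lambda L}\sim m\kappa\,\lambda^{1/\Lambda}.\tag{17}$$

### 6.1 Large-index tails

Here $(p_s(z))_s$ is the binomial law with parameters $m$ and $(1-\Lambda)\vartheta+\Lambda z/m$. The only equilibrium is $\theta=m\vartheta$, and $\psi(z)=z-\theta$.

By Lemma 5, $\Phi(t)=\lim n^{-1}\log\mathbb Ee^{tS_n}$ exists. It is convex and Lipschitz. We identify it through a differential equation, as in [2, 5].

Suppose $\Phi$ is differentiable at $t$. Chernoff's bound shows that $Z_n\to\Phi'(t)$ in probability under the laws tilted by $e^{tS_n}$. Hence $\mathbb Ee^{tS_{n+1}}/\mathbb Ee^{tS_n}\to\sum_sp_s(\Phi'(t))e^{ts}$, and this limit must equal $e^{\Phi(t)}$. So the locally Lipschitz function $R=e^{-\Phi/m}$ satisfies
$$1=R+\Lambda(e^t-1)(\alpha\vartheta R-R')\quad\text{for almost every }t>0 .$$

The homogeneous equation has the solution $G(t)=(1-e^{-t})^{1+\alpha}e^{\alpha\vartheta t}$. Since $R\le1$, we have $R/G\to0$ as $t\to\infty$. Solving the equation and integrating by parts gives
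$$R(t)=(1+\alpha)G(t)\int_0^{e^{-t}}\frac{x^{\alpha\vartheta}\,dx}{(1-x)^{2+\alpha}}=1-\alpha\vartheta\,G(t)\int_0^{e^{-t}}\frac{x^{\alpha\vartheta-1}\,dx}{(1-x)^{1+\alpha}} .$$
Since $0<\alpha<1$, analytic continuation of the beta integral shows that, as $t\downarrow0$, the last integral equals
$$\frac{(1-e^{-t})^{-\alpha}}\alpha+\frac{\Gamma(\alpha\vartheta)\Gamma(-\alpha)}{\Gamma(\alpha\vartheta-\alpha)}+O(t^{1-\alpha}).$$
Thus $R(t)=1-\vartheta t-\kappa t^{1/\Lambda}+O(t^2)$, and so
$$\Phi(t)=\theta t+m\kappa\,t^{1/\Lambda}+O(t^2).$$

Apply (4) with $I=[0,m]$. By Jensen's inequality and Hoeffding's lemma,
$$\log\mathbb E[e^{\lambda(L-Y_n)}\mid\mathcal F_n]=O(\lambda n^{-\Lambda}+\lambda^2n^{1-2\Lambda}).$$
Take $\lambda=tn^\Lambda$ with $t>0$ small and fixed. Then $\lambda Y_n=t(S_n-n\theta)$, so as $n\to\infty$,
$$\lambda^{-1/\Lambda}\log\mathbb Ee^{\lambda L}=m\kappa+O(t^{2-1/\Lambda})+o(1).$$
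The function $\mathbb Ee^{\lambda L}$ is eventually increasing, so this estimate extends to all $\lambda\to\infty$. Letting $t\downarrow0$ proves (17). Exchanging the colours gives the left tail.

### 6.2 Triangular tails

We adapt the rising-factorial calculation that is classical for $m=1$. For now allow $0<\Lambda\le1$. Each sample contains a white ball with conditional probability at least $1/T_n$. So $W_n\to\infty$ almost surely, by the conditional Borel–Cantelli lemma.

Suppose $T_n>m$. Under either scheme, each successive ball of the next sample is white with conditional probability between $(W_n-m)/T_n$ and $W_n/(T_n-m)$. Hence, for $t\ge1$,
$$\Big(1+(t-1)\frac{(W_n-m)_+}{T_n}\Big)^m\le\mathbb E[t^{\Delta_{n+1}}\mid\mathcal F_n]\le\Big(1+(t-1)\frac{W_n}{T_n-m}\Big)^m .$$
Write $(x)_k=x(x+1)\cdots(x+k-1)$. For $x>0$ and integer $0\le s\le m$,
$$\Big(1+\frac k{x+m}\Big)^s\le\frac{(x+s)_k}{(x)_k}\le\Big(1+\frac kx\Big)^s .$$

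Put $x_n=W_n/h$ and $x_n'=(W_n-m)/h-m$. Both increase by $\Delta_{n+1}$ at the next step. The last two displays give
$$\mathbb E[(x_{n+1})_k\mid\mathcal F_n]\le(x_n)_k\Big(1+\frac{hk}{T_n-m}\Big)^m,$$
$$\mathbb E[(x_{n+1}')_k\mid\mathcal F_n]\ge(x_n')_k\Big(1+\frac{hk}{T_n}\Big)^m\quad\text{if }x_n'>0 .$$
Iterate up to time $N$, divide by $N^{\Lambda k}$, and let $N\to\infty$. The upper bound for $k+1$ supplies uniform integrability. With $M_k(t)=\big(\Gamma(t)/\Gamma(t+\Lambda k/m)\big)^m$, we obtain
$$\mathbf 1_{\{x_n'>0\}}(x_n')_k\,M_k\Big(\frac{T_n}\sigma\Big)\le\mathbb E[L^k\mid\mathcal F_n]\le(x_n)_k\,M_k\Big(\frac{T_n-m}\sigma\Big).\tag{18}$$

Fix $n$ with $\mathbb P(x_n'>0)>0$ and take expectations. As $k\to\infty$,
$$\frac{\mathbb EL^k}{k!}=\frac{k^{O(1)}}{\Gamma(1+\Lambda k/m)^m}.$$
By Stirling's formula, with $y=\Lambda k/m$, the $k$th term of the series for $\mathbb Ee^{\lambda L}$ is
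$$k^{O(1)}\exp\big(my\,[1+\log(\lambda^{1/\Lambda}/y)]\big).$$
The exponent is largest at $y=\lambda^{1/\Lambda}$, where it equals $m\lambda^{1/\Lambda}$. It is at most $-my$ once $y\ge e^2\lambda^{1/\Lambda}$. Hence $\log\mathbb Ee^{\lambda L}=m\lambda^{1/\Lambda}+O(\log\lambda)$. This is (17), and part (a) is proved.

### 6.3 Smoothness in the triangular case

Hypothesis (H) fails here. Instead we extend the maximum principle of [4, 12] to differences of every order.

Put $x=W_0+hw$ and $y=T_n-x$. Regard the transition probabilities
$$P_s(w)=\binom ms\frac{x^sy^{m-s}}{T_n^m}$$
as polynomials in $w\in\mathbb Z$. For sampling without replacement, read all these powers as falling factorials.

**An intertwining identity.** We have $A_n=\sum_i(-\nabla)^i\binom mi x^i/T_n^i$, with the same convention on powers. So $A_n$ maps $w^r$ to a polynomial of degree at most $r$, whose coefficient of $w^r$ is
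$$\lambda_{n,r}=1-(r+1)\Lambda/n+O_r(n^{-2}).$$
We claim that there are operators $A_n^{(r)}=\sum_{s=0}^m\tau^sP_s^{(r)}$, with $P_s^{(0)}=P_s$, such that
$$\nabla^rA_n=A_n^{(r)}\nabla^r,\qquad A_n^{(r)}1=\lambda_{n,r}.\tag{19}$$
The second identity follows from the first by applying it to $w^r$.

Assume (19) for $r$. Since $A_n^{(r)}1$ is constant, $\nabla A_n^{(r)}\mathbf 1_{[w,\infty)}$ is supported in $[w,w+m]$. Define $P_s^{(r+1)}(w)$ as its value at $w+s$. Then $\nabla A_n^{(r)}$ and $A_n^{(r+1)}\nabla$ agree on all these step functions. Both operators have finite range, so they are equal. This proves the claim.

Explicitly, using $\nabla A_n^{(r)}1=0$ for the second form,
$$P_s^{(r+1)}(w)-P_s^{(r)}(w)=\sum_{i<s}\nabla P_i^{(r)}(w+s-i)=-\sum_{i\ge s}\nabla P_i^{(r)}(w+s-i).\tag{20}$$

**Nonnegativity of the coefficients.** By the second form in (20), $P_s^{(r)}-P_s$ is a fixed finite combination of shifts of $\nabla P_i$ with $i\ge s$. For $2m\le x\le y$ it is therefore $O_r(x^{-1}(x/T_n)^s)$, while $P_s\ge c(x/T_n)^s$. For $2m\le y\le x$, the first form gives the bound $O_r(y^{-1}(y/T_n)^{m-s})$, while $P_s\ge c(y/T_n)^{m-s}$. So all $P_s^{(r)}(w)$ are nonnegative once $\min(x,y)$ exceeds a constant depending on $r$.

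Fix $r\ge2$ and a sufficiently large $K=K(r)$. Start the urn at time $n$ from a state with $W_n,B_n\ge K$, and let $\tilde\mu_N$ be the law of $S_N$. Neither colour ever decreases. So the coefficients of $A_N^{(r)}$ are nonnegative within distance $m$ of the support of $\nabla^r\tilde\mu_N$. By (19),
$$\|\nabla^r\tilde\mu_N\|_\infty\le2^r\prod_{k=n}^{N-1}\lambda_{k,r}\le C_r\Big(\frac{n+1}N\Big)^{(r+1)\Lambda}.$$
Summation by parts, as in Section 4, shows that the corresponding law of $L$ has a density whose $r$th weak derivative is bounded by $C_r(n+1)^{r+1}$.

**Summing over the starting time.** Both colours tend to infinity, so $\zeta=\min\{n:W_n,B_n\ge K\}$ is almost surely finite. By the Markov property, $\mathbb P(L\in\cdot\,,\zeta=n)$ has a density $\rho_n$ with $\|\rho_n^{(r)}\|_\infty\le C_r(n+1)^{r+1}$.

Let $I$ be a nondegenerate compact subinterval of the open interval in (b). For large $n$, on $\{\zeta=n\}$ we have $W_n\le K+\sigma$, or else $\Lambda=1$ and $B_n\le K+\sigma$. In the first case, (18) gives $\mathbb E[L^k\mid\mathcal F_n]\le C_kn^{-\Lambda k}$ for every $k$. In the second, the same bound holds for $m-L$, by symmetry. Markov's inequality then gives $\|\rho_n\|_{L^1(I)}=O(n^{-p})$ for every $p$.

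Taylor's formula on intervals of length $\eta\le|I|$ gives, for $j<r$,
$$\|\rho_n^{(j)}\|_{L^\infty(I)}\le C_r\big(\eta^{-j-1}\|\rho_n\|_{L^1(I)}+\eta^{r-j}\|\rho_n^{(r)}\|_\infty\big).$$
With $\eta=n^{-r-3}$, the right side is $O(n^{-2})$. So the density $\sum_n\rho_n$ converges in $C^{r-1}(I)$. As $r$ and $I$ are arbitrary, (b) follows.

### 6.4 Infinite divisibility

An infinitely divisible law with $-\log\mathbb P(|L|>x)/(x\log x)\to\infty$ is Gaussian or constant [16, Theorem 26.1]. This tail condition holds by (a) if $\Lambda<1$, and because $0\le L\le m$ if $\Lambda=1$.

But $L$ has a density, so it is not constant. It is not Gaussian either: it is nonnegative in the triangular case, and its tail exponent $1/(1-\Lambda)$ exceeds $2$ in the large-index case. This proves (c) and completes the proof of Theorem 2. ∎
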